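# A short proof of non-uniform stability for damped contraction semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chill, Paunonen, Seifert, Stahn and Tomilov showed that a non-uniform Hautus test, or a wavepacket condition, gives a decay rate for the semigroup generated by $A-BB^*$, where $B$ may be unbounded. Their proof combines two separate resolvent estimates with the Tauberian theorem of Rozendaal, Seifert and Stahn. We give a short proof that quotes only the Lumer–Phillips theorem, Plancherel's theorem and the spectral theorem. The Tauberian theorem is replaced by a single inequality, applied at dyadic frequencies. The wavepacket condition is reduced to the Hautus test, with no loss in the rate.

## 1. Introduction

### Setting

We work under the assumptions of [4]. Let $X$ and $U$ be complex Hilbert spaces, and let $A$ generate a contraction $C_0$-semigroup $T$ on $X$. Let $A_{-1}:X\to X_{-1}$ be the extension of $A$ to the extrapolation space. Let $V$ be a Hilbert space with continuous embeddings $D(A)\subseteq V\subseteq X$, and let $V^*$ be its dual with pivot space $X$. Let $B\in\mathcal L(U,X_{-1})$, and assume:

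* **(H1)** $\operatorname{Re}\langle A_{-1}x,x\rangle_{V^*,V}\le 0$ whenever $x\in V$ and $A_{-1}x\in V^*$.
* **(H2)** $B\in\mathcal L(U,V^*)$, and $(\lambda-A_{-1})^{-1}B$ maps $U$ into $V$ for $\lambda\in\rho(A)$.

Thus $B^*\in\mathcal L(V,U)$. The damped operator is
$$A_B=A_{-1}-BB^*,\qquad D(A_B)=\{x\in V: A_{-1}x-BB^*x\in X\}.$$
Fix $r_0>0$ and a function $\mu:\mathbb R\to[r_0,\infty)$ with
$$\|B^*(1+is-A_{-1})^{-1}B\|\le\mu(s),\qquad s\in\mathbb R .$$

A non-decreasing function $N:[0,\infty)\to(0,\infty)$ has *positive increase* if there are $\alpha,c,s_0>0$ such that
$$N(\lambda s)\ge c\lambda^\alpha N(s),\qquad \lambda\ge1,\ s\ge s_0. \tag{1}$$
By monotonicity we may take $s_0=1$: if $s_0>1$, replace $c$ by $cs_0^{-\alpha}$. We write $N^{-1}(t)=\sup\{r\ge0:N(r)\le t\}$. This agrees with the usual inverse wherever that is defined.

**Theorem.** *Let $N$ be non-decreasing and of positive increase. Assume one of the following.*

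*(a) (Hautus test.) There are $M,m:\mathbb R\to[r_0,\infty)$ with $M(s)\mu(s)+m(s)\mu(s)^2\le N(|s|)$ and*
$$\|w\|^2\le M(s)\|(is-A)w\|^2+m(s)\|B^*w\|^2,\qquad w\in D(A),\ s\in\mathbb R. \tag{2}$$

*(b) (Wavepacket condition.) The operator $A$ is skew-adjoint, and there are bounded $\gamma,\delta:\mathbb R\to(0,\infty)$ with $\gamma(s)^{-2}\delta(s)^{-2}\mu(s)^2\le N(|s|)$ and*
$$\|B^*w\|\ge\gamma(s)\|w\|$$
*for all $s\in\mathbb R$ and all $w$ in the spectral subspace of $-iA$ for the interval $(s-\delta(s),s+\delta(s))$.*

*Then $A_B$ generates a strongly stable contraction semigroup $T_B$, and there are $C,t_0>0$ such that*
$$\|T_B(t)x\|\le\frac{C}{N^{-1}(t)}\|A_Bx\|,\qquad x\in D(A_B),\ t\ge t_0. \tag{3}$$

Taking $N=M\mu+m\mu^2$ or $N=\gamma^{-2}\delta^{-2}\mu^2$ gives [4, Theorem 1.1]. The continuity and evenness assumed there are not needed.

One point of wording needs care. In case (b), [4] states the monotonicity and growth hypothesis for $\gamma^{-1}\delta^{-1}$, while its proof uses that hypothesis for $N$. The first implies the second when $\mu$ is non-decreasing on $[0,\infty)$. For oscillating $\mu$ the hypothesis must be placed on $N$, as above. Section 4.3 shows that (3) is otherwise false.

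### Previous proofs

The proof in [4] has three main parts.

1. A resolvent estimate under the Hautus test [4, Theorem 3.2].
2. A separate and longer resolvent estimate under the wavepacket condition [4, Theorem 3.5]. A reduction to the Hautus test is noted only for bounded $\mu$ [4, Remark 3.6]. It passes through the theory of well-posed systems [12] and a result of Miller [8].
3. The theorem of Rozendaal, Seifert and Stahn [10, Theorem 3.2], which extends that of Borichev and Tomilov [2] and converts resolvent growth into decay. Its proof mollifies a polynomially weighted orbit. It treats the high frequencies by repeated integration by parts against iterated primitives of a Schwartz function. It treats the low frequencies by a Fourier multiplier built from the $\lceil1/\alpha\rceil$-th power of the resolvent.

Versions of the first two parts for second-order equations appear in [9, Proposition 7.4] and [7, Theorem 4]. I know of no simpler proof of the full theorem.

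### What is new

* **Part 3 is replaced by an elementary argument** (Section 2). It consists of inequality (5), a one-line induction and a geometric series. It also reproves [10, Theorem 3.2].
* **Part 2 is reduced to part 1 for every $\mu$** (Section 3.3). The reduction takes a few lines and uses neither admissibility nor adjoints of extrapolated operators.

The complete proof is Sections 2 and 3. Section 4 contains complements that the proof does not use.

Several ingredients are borrowed. Applying Plancherel's theorem to an orbit cut off in time is known from exact observability [3] and from proofs of the Gearhart–Prüss theorem [6, 13]. I follow Wei [13] most closely; see also [5] for a short proof of that theorem. The new step is to add the term $r^{-1}\|Lx\|$ for the high frequencies and to double $r$ at each iteration. Iteration of energy inequalities goes back at least to Russell [11], and [1] is a recent example.

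The passivity inequality, the generation argument and the corrector $z$ in Section 3 come from [4], and are proved again here. The spectral splitting in Section 3.3 is the standard one, as in [8].

## 2. From a lower bound to decay

**Proposition.** *Let $L$ generate a contraction semigroup $S$ on $X$. Let $N$ be non-decreasing and of positive increase, and suppose that for some $\kappa>0$*
$$\|x\|\le\kappa N(|s|)\,\|(is-L)x\|,\qquad x\in D(L),\ s\in\mathbb R. \tag{4}$$
*Then there are $C,t_0>0$ such that $\|S(t)x\|\le C\|Lx\|/N^{-1}(t)$ for all $x\in D(L)$ and $t\ge t_0$.*

*Proof.* Put $F=\kappa N$. Increasing $\kappa$, we may assume $F\ge1$.

**Step 1: one time step.** We claim that
$$\|S(\tau)x\|\le\frac{\pi F(r)}{\tau}\|x\|+\frac1r\|Lx\|,\qquad x\in D(L),\ r\ge1,\ \tau>0. \tag{5}$$

For every real $s$ and every $w\in D(L)$ we have
$$\|w\|\le F(r)\|(is-L)w\|+r^{-1}\|Lw\|. \tag{6}$$
For $|s|\le r$ this follows from (4). For $|s|>r$ it follows from $r\|w\|\le\|isw\|\le\|(is-L)w\|+\|Lw\|$.

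On $[0,\tau]$ let
$$v(t)=\sin(\pi t/\tau)\,S(t)x,\qquad f(t)=v'(t)-Lv(t)=\frac\pi\tau\cos(\pi t/\tau)\,S(t)x .$$
Extend both functions by zero and take Fourier transforms. Since $L$ is closed, $\hat v(s)\in D(L)$ and $L\hat v=\widehat{Lv}$. Since $v(0)=v(\tau)=0$, we have $(is-L)\hat v(s)=\hat f(s)$.

Apply (6) to $w=\hat v(s)$ and take $L^2$ norms in $s$. By Plancherel's theorem,
$$\|v\|_{L^2}\le F(r)\|f\|_{L^2}+r^{-1}\|Lv\|_{L^2}.$$
On $[0,\tau]$ we have $\|S(\tau)x\|\le\|S(t)x\|\le\|x\|$ and $\|LS(t)x\|\le\|Lx\|$. The sine and the cosine have the same norm in $L^2(0,\tau)$. Dividing by this norm gives (5).

**Step 2: iteration.** Put $\tau_k=4\pi\sum_{j=1}^kF(2^j)$, with $\tau_0=0$. Then
$$\|S(\tau_k)x\|\le 2^{1-k}F(0)\|Lx\|,\qquad k\ge0. \tag{7}$$
For $k=0$ this follows from (4) at $s=0$. For $k\ge1$, apply (5) to $S(\tau_{k-1})x$ with $r=2^k$ and $\tau=4\pi F(2^k)$. By induction,
$$\|S(\tau_k)x\|\le\tfrac14\|S(\tau_{k-1})x\|+2^{-k}\|Lx\|\le2^{1-k}F(0)\|Lx\|.$$

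**Step 3: adding up the times.** By (1), $N(2^j)\le c^{-1}2^{-\alpha(k+n-j)}N(2^{k+n})$ for $1\le j\le k$ and $n\ge0$. Hence, for a fixed large integer $n$ and all $k\ge0$,
$$\tau_k\le\frac{4\pi\kappa\,2^{-\alpha n}}{c\,(1-2^{-\alpha})}\,N(2^{k+n})\le N(2^{k+n}).$$
Given $t\ge t_0:=N(2^n)$, choose $k\ge0$ with $N(2^{k+n})\le t<N(2^{k+n+1})$. Then $t\ge\tau_k$ and $N^{-1}(t)\le2^{k+n+1}$. So (7) gives
$$\|S(t)x\|\le\frac{2^{n+2}F(0)}{N^{-1}(t)}\|Lx\|.\qquad\square$$

## 3. Proof of the Theorem

We show that $L=A_B$ generates a contraction semigroup and satisfies (4). The Proposition then gives (3). Strong stability follows because $D(A_B)$ is dense and $N^{-1}(t)\to\infty$.

Multiplying $M,m,\mu,N$ by large constants and $\gamma,\delta$ by small ones, we may assume
$$M,m,\mu\ge1,\qquad\gamma,\delta\le1.$$
This affects only the constant $\kappa$ in (4). Fix $s\in\mathbb R$, omit it from the notation, and put
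$$R=(1+is-A_{-1})^{-1},\qquad G=B^*RB .$$
Then $\|G\|\le\mu$, and $R$ maps $X$ onto $D(A)$.

### 3.1. Passivity and generation

Let $f\in X$, $u\in U$ and $x=R(f+Bu)$. By (H2), $x\in V$ and $A_{-1}x=(1+is)x-f-Bu\in V^*$. So (H1) gives
$$\|x\|^2\le\operatorname{Re}\langle f,x\rangle+\operatorname{Re}\langle u,B^*x\rangle. \tag{8}$$

Taking $f=0$, we get
$$\|RBu\|^2\le\operatorname{Re}\langle u,Gu\rangle\le\mu\|u\|^2. \tag{9}$$

If $x\in D(A_B)$ and $y=(is-A_B)x$, then $x=R(x+y-BB^*x)$. Taking $f=x+y$ and $u=-B^*x$, we get
$$\|B^*x\|^2\le\operatorname{Re}\langle y,x\rangle. \tag{10}$$

By (10), $A_B$ is dissipative. By (9), $\operatorname{Re}G\ge0$, so $I+G$ is invertible. Given $f\in X$, put $u=-(I+G)^{-1}B^*Rf$ and $x=R(f+Bu)$. Then $B^*x=-u$, so $x\in D(A_B)$ and $(1+is-A_B)x=f$.

In particular, taking $s=0$, the operator $I-A_B$ is onto. On a Hilbert space, a dissipative operator with this property generates a contraction semigroup, by the Lumer–Phillips theorem.

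### 3.2. The Hautus test implies (4)

Let $x\in D(A_B)$ with $\|x\|=1$. Put $y=(is-A_B)x$ and $\varepsilon=\|y\|$. We show that $9N\varepsilon\ge1$. Since $N\ge1$, we may assume $\varepsilon\le1$.

Let $z=RBB^*x$ and $w=x+z=R(x+y)\in D(A)$. By (10) and (9), $\|B^*x\|\le\sqrt\varepsilon$ and $\|z\|\le\sqrt{\mu\varepsilon}$. Therefore
$$\|(is-A)w\|=\|y-z\|\le2\sqrt{\mu\varepsilon},\qquad \|B^*w\|=\|(I+G)B^*x\|\le2\mu\sqrt\varepsilon .$$
Now (2) gives $\|w\|^2\le4(M\mu+m\mu^2)\varepsilon\le4N\varepsilon$. Hence
$$1\le\|w\|+\|z\|\le3\sqrt{N\varepsilon}.$$
This proves (4), and with it case (a).

### 3.3. The wavepacket condition implies the Hautus test

In (8) we have $B^*x=B^*Rf+Gu$ and $\|x\|^2-\operatorname{Re}\langle f,x\rangle\ge-\frac14\|f\|^2$. So for all $f\in X$ and $u\in U$,
$$-\tfrac14\|f\|^2\le\operatorname{Re}\langle u,B^*Rf\rangle+\mu\|u\|^2 .$$
The choice $u=-B^*Rf/(2\mu)$ yields
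$$\|B^*Rf\|\le\sqrt\mu\,\|f\|. \tag{11}$$

Let $w\in D(A)$ and $d=\|(is-A)w\|$. Write $w=w_0+w_1$, where $w_0$ is the projection of $w$ onto the spectral subspace in (b). By the spectral theorem, $w_0,w_1\in D(A)$ and
$$\|w_1\|\le d/\delta,\qquad\|(1+is-A)w_1\|\le2d/\delta .$$
So (11) gives $\|B^*w_1\|\le2\sqrt\mu\,d/\delta$. Applying the wavepacket condition to $w_0=w-w_1$, we obtain
$$\|w\|\le\|w_1\|+\frac{\|B^*w_1\|+\|B^*w\|}{\gamma}\le\frac{3\sqrt\mu}{\gamma\delta}\,d+\frac1\gamma\|B^*w\| .$$
Thus (2) holds with $M=18\mu\gamma^{-2}\delta^{-2}$ and $m=2\gamma^{-2}$. For these functions,
$$M\mu+m\mu^2\le20\,\gamma^{-2}\delta^{-2}\mu^2\le20N .$$
Section 3.2, with $20N$ in place of $N$, gives (4). This proves case (b) and completes the proof of the Theorem. $\square$

## 4. Complements

### 4.1. Bounded semigroups and arbitrary growth

Suppose that in Section 2 we only have $\|S(t)\|\le K$. Then (5) holds with its right-hand side multiplied by $K^2$. The same induction gives
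$$\|S(K^2\tau_k)x\|\le2^{1-k}K^3F(0)\|Lx\|,$$
and Step 3 goes through with a larger $n$. This proves [10, Theorem 3.2] in full, and hence the decay estimate $\|S(t)L^{-1}\|=O(t^{-1/\alpha})$ of [2].

Also, (7) does not use positive increase, so it gives a rate for every non-decreasing $N$. For $N(s)=\log(2+s)$ the times $\tau_k$ are of order $k^2$, and the rate is $e^{-c\sqrt t}$. Up to the value of $c$, normal semigroups attain this rate; see the discussion after [10, Remark 3.3].

### 4.2. Observability in the time domain

The time-domain criterion of [4] is also a case of the Hautus test.

**Corollary.** *Let $B\in\mathcal L(U,X)$. Suppose that for some $\beta,\tau,c_\tau>0$,*
$$c_\tau\|(I-A)^{-\beta}x\|^2\le\int_0^\tau\|B^*T(t)x\|^2\,dt,\qquad x\in D(A).$$
*Then $\|T_B(t)x\|\le Ct^{-1/(2\beta)}\|A_Bx\|$ for all $x\in D(A)$ and all large $t$.*

*Proof.* Let $x\in D(A)$ and $d=\|(is-A)x\|$. Differentiating $e^{-ist}T(t)x$ gives $\|T(t)x-e^{ist}x\|\le td$. Since $(I-A)^{-\beta}=\Gamma(\beta)^{-1}\int_0^\infty t^{\beta-1}e^{-t}T(t)\,dt$, it follows that
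$$\|(I-A)^{-\beta}x-(1-is)^{-\beta}x\|\le\beta d,\qquad\|B^*T(t)x\|\le\|B^*x\|+t\|B\|d .$$
So (2) holds with $M=m=C(1+s^2)^\beta$. Apply the Theorem with constant $\mu$. $\square$

In [4, Theorem 4.4] this decay is proved under the additional assumptions $\beta\le1$ and $D(A^*)=D(A)$.

### 4.3. In case (b), positive increase must be required of $N$

We give an example in which $\gamma,\delta,\mu$ are continuous and even, $\gamma^{-1}\delta^{-1}$ is strictly increasing with positive increase, and $N=\gamma^{-2}\delta^{-2}\mu^2$ is strictly increasing, but (3) fails.

**The system.** Let $a$ range over the sequence $a_1=4$, $a_{k+1}=4a_k^2$. Take $X=\bigoplus_a\mathbb C^2$ and $U=\bigoplus_a\mathbb C$. Let $A$ and $B$ be block diagonal, with blocks
$$A_a=\begin{pmatrix}ia&0\\0&i(a+1)\end{pmatrix},\qquad B_a=\begin{pmatrix}a^{-1/2}\\a^{1/4}\end{pmatrix}.$$
Then (H1) and (H2) hold with $V=D(|A|^{1/2})$. An open interval of length one contains at most one eigenvalue of $-iA$. So the wavepacket condition holds with $\delta=1/2$ and $\gamma(s)=(1+|s|)^{-1/2}$.

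**The function $\mu$.** The operator $G$ is diagonal, and its entries satisfy $|G_a(s)|\le C\sqrt a/(1+|s-a|)$. Hence $(1+|s|)|G_a(s)|^2$ is at most $C'$ for $|s|\le a/2$, and at most $C'a^2$ for all $s$.

Let $\chi$ be continuous and non-decreasing, equal to $0$ on $[0,\frac14]$ and to $1$ on $[\frac12,\infty)$. Put
$$N(s)=K\Big(1+s+\sum_aa^2\chi(s/a)\Big),\qquad\mu(s)=\gamma(s)\,\delta\,\sqrt{N(|s|)} .$$
For large $K$ we have $\mu\ge\max(1,\|G\|)$. The function $N$ is continuous and strictly increasing, and $N(a^2)\le4Ka^2$.

**Failure of (3).** The eigenvalues of $A_a-B_aB_a^*$ are $ia+\lambda$, where
$$\lambda^2+(a^{-1}+a^{1/2}-i)\lambda-ia^{-1}=0 .$$
The sum of the roots has modulus at least $a^{1/2}$, and their product has modulus $a^{-1}$. So one root satisfies $|\lambda|\le2a^{-3/2}$.

Let $x$ be a corresponding unit eigenvector. The first row of the eigenvalue equation reads $\lambda x_1=-a^{-1/2}B_a^*x$. Hence
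$$-\operatorname{Re}\lambda=|B_a^*x|^2\le a|\lambda|^2\le4a^{-2}.$$
At time $t=N(a^2)$ we therefore have $\|T_B(t)x\|\ge e^{-16K}$. But $\|A_Bx\|/N^{-1}(t)\le(a+1)/a^2$, which tends to $0$ as $a\to\infty$. So (3) fails.
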